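\documentclass{elsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Pin}[1]{{\mathbb P}^{#1}}
\newcommand{\iofo}[1]{{\mathcal I}_{#1}}
\newcommand{\bslocus}[1]{{\rm Bs}|#1|}
\newcommand{\phiV}{\varphi_{V}}
\newcommand{\length}[1]{{\rm length}(#1)}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\TT}{{\mathbb T}}

\begin{document}
\begin{frontmatter}
\title{Bad Zero-Schemes and Tangent Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the lower bounds of Besana, Di Rocco and Lanteri
for the length of a zero-scheme which lies on no reduced and irreducible
element of an ample and free linear system. Their suitability assumption is
removed. For a $k$-very ample system on an $n$-fold, with $n\ge 3$ and
$k\ge 2,$ the length is shown to be at least
$n+k-1+(n-2)\lfloor k/2\rfloor.$ The absence of bad linear spaces for very
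ample systems is also recovered.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{intro}
Let $X$ be a smooth complex projective variety of dimension $n\ge 2$ and let
$L$ be an ample line bundle on $X,$ spanned by $V\subseteq H^0(X,L).$ The
general element of $|V|$ is reduced and irreducible, but this can fail once
the elements are required to contain a given zero-scheme $\xi.$ One calls
$\xi$ {\it bad} if it lies on some element of $|V|$ and on no reduced and
irreducible one. The least length of a bad zero-scheme is denoted by $b.$
Bad points were studied in \cite{peculiar} and \cite{DeF}. Bad zero-schemes
of arbitrary length were introduced by Besana, Di Rocco and Lanteri in
\cite{BDL}, and the locus of the reduced ones was later investigated in
\cite{variety}.

The main results of \cite{BDL} are two lower bounds for $b.$ Both assume that
there is a bad $\xi$ of length $b$ which is {\it suitable}, meaning that some
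subscheme of $\xi$ imposes independent conditions on $V$ and lies on the same
elements of $|V|$ as $\xi.$ For such $\xi$ the statements are the following.
\begin{enumerate}
\item[(A)] \cite[Section 3]{BDL} One has $b\ge n-1.$ If equality holds, then
$|V\otimes\iofo{\xi}|$ has no fixed component and is composed with a pencil.
\item[(B)] \cite[Section 4]{BDL} Let $V=H^0(X,L)$ with $L$ $k$-very ample,
$k\ge 2.$ If $n\ge 4$ then $b\ge n+k-1,$ and in case of equality
$|V\otimes\iofo{\xi}|$ has no fixed component. If $n=3$ and $b=k+1,$ then
$k\ge 3,$ there is no fixed component, and the components of the base locus
are rational normal curves of degree $k.$
\end{enumerate}
The proof of (B) in \cite{BDL} rests on a structure result for bad
zero-schemes with finite base locus, on the classification of varieties of
minimal degree and, for threefolds, on an analysis of the case $b=3$ by means
of blow-ups.

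In this work all of these are replaced by one dimension count. The linear
span of a bad zero-scheme contains either a divisor of $X,$ or the tangent
spaces to $X$ along a subvariety of codimension two (Lemma \ref{dichotomy}).
In a $k$-very ample embedding, tangent spaces at few points are independent
and their span meets $X$ nowhere else (Lemma \ref{independent}). Comparing
dimensions gives, in Theorem \ref{kbound},
$$b\ \ge\ n+k-1+(n-2)\lfloor k/2\rfloor\ \ge\ n+k
\qquad (n\ge 3,\ k\ge 2).$$
This proves (B), and shows that the two extremal cases described there never
occur. Suitability is not needed, and the linear system need not be complete.

Statement (A), again without suitability, is Theorem \ref{firstbound}. Its
proof follows the idea of \cite{BDL}, which is to compare the base locus with
the span of $\xi.$ The last section deduces from Lemma \ref{dichotomy} the
remaining theorem of \cite{BDL}, on bad linear spaces.

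Both Lemmata have antecedents. Lemma \ref{dichotomy} is an elementary
relative of the Bertini theorems with assigned base scheme of \cite{KA} and
\cite{DH}; for finite base loci, compare \cite[Section 3]{BDL}. Lemma
\ref{independent} is the algebraic counterpart of \cite[Lemma 2.1]{St}. In
that paper Stojanovic, extending \cite{BRS}, uses spans of tangent spaces to
bound the ambient dimension of highly regular embeddings of real manifolds. A
related estimate, $h^0(L)\ge 2n+k-1$ for $L$ $k$-very ample and $k\ge 2,$ is
due to Beltrametti, Di Rocco and Sommese \cite[Proposition 1.11]{BDS}. None
of these results is used below.

\section{Notation and Background}
\label{notation}
From now on $X$ is a smooth connected complex projective variety of dimension
$n\ge 2,$ and $L$ is an ample line bundle spanned by $V\subseteq H^0(X,L).$
The associated morphism $\phiV:X\to\Pin{N}$ is finite, because $L$ is ample.
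The elements of $|V|$ correspond to the hyperplanes of $\Pin{N}.$

For a closed subscheme $Z\subset X,$ let $|V\otimes\iofo{Z}|$ be the system
of elements of $|V|$ containing $Z$ as a scheme. The {\it span}
$\spn{Z}\subseteq\Pin{N}$ is the intersection of the corresponding
hyperplanes. Thus the base locus of this system is the set
\begin{equation}
\label{base}
\bslocus{V\otimes\iofo{Z}}=\phiV^{-1}(\spn{Z}).
\end{equation}
A zero-scheme $\xi$ imposes at most $\length{\xi}$ conditions on $V,$ that
is,
\begin{equation}
\label{span}
\dim\spn{\xi}\le\length{\xi}-1.
\end{equation}

\begin{defn}
A closed subscheme $Z\subset X$ is {\it bad} for $|V|$ if
$|V\otimes\iofo{Z}|$ is not empty and none of its elements is both reduced
and irreducible. The least length of a bad zero-scheme is denoted by
$b=b(X,V),$ with $b=\infty$ if there is none.
\end{defn}

\begin{defn}
The system $|V|$ is {\it $k$-very ample} if equality holds in (\ref{span})
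for all zero-schemes of length at most $k+1.$
\end{defn}

For $V=H^0(X,L)$ this is the usual $k$-very ampleness of $L,$ since a shorter
zero-scheme can be completed to length $k+1$ by adding points. If $k\ge 1,$
then $\phiV$ is an embedding. In that case $X$ is identified with its image,
and $\TT_xY\subseteq\Pin{N}$ denotes the embedded tangent space to a
subvariety $Y$ at a smooth point $x.$

Only the following classical facts will be used.
\begin{enumerate}
\item[(F1)] The general element of a linear system on $X$ is smooth outside
the base locus (Bertini's first theorem, \cite[III.10.9.2]{H}).
\item[(F2)] An effective ample divisor on $X$ is connected
\cite[III.7.9]{H}. An effective divisor on $X$ which is regular in
codimension one is normal \cite[II.8.23]{H}.
\item[(F3)] If subvarieties $M,\Gamma$ of a projective space $\Lambda$ meet
in a finite set, then $\dim M+\dim\Gamma\le\dim\Lambda$ \cite[I.7.2]{H}.
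\item[(F4)] If a linear system on $X$ has no fixed component and its rational
map has image of dimension at least two, then its general element is reduced
and irreducible (Bertini's second theorem, \cite[Th\'eor\`eme 6.3]{J}).
\end{enumerate}
The last one is needed only for the assertion on pencils in Theorem
\ref{firstbound}. As in \cite{BDL}, a system is {\it composed with a pencil}
if the image of its rational map is a curve.

\section{Base Loci of Bad Subschemes}
\label{baseloci}
The following Lemma describes the two ways in which a subscheme can be bad.

\begin{lem}
\label{dichotomy}
Let $Z$ be bad for $|V|.$ Then $\bslocus{V\otimes\iofo{Z}}$ has an
irreducible component $\Gamma$ such that either
\begin{enumerate}
\item[i)] $\dim\Gamma=n-1,$ or
\item[ii)] $\dim\Gamma=n-2$ and every element of $|V\otimes\iofo{Z}|$ is
singular at every point of $\Gamma.$
\end{enumerate}
\end{lem}
\begin{pf}
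Suppose not. Then the base locus $B$ has dimension at most $n-2,$ and on each
of its components of dimension $n-2$ one can choose a point at which some
element of the system is smooth. Smoothness at a given point is an open
condition. Hence a general $D\in|V\otimes\iofo{Z}|$ is smooth at these
finitely many points and, by (F1), outside $B.$ The singular locus of $D$ is
then a closed subset of $B$ containing no component of dimension $n-2,$ so
$D$ is regular in codimension one. By (F2), $D$ is normal and connected,
hence reduced and irreducible. This is impossible, as $Z$ is bad.
\end{pf}

Statement (A) is an immediate consequence.

\begin{thm}
\label{firstbound}
Let $\xi$ be a bad zero-scheme for $|V|.$ Then:
\begin{enumerate}
\item[1)] $\length{\xi}\ge n-1;$ in particular $b\ge n-1;$
\item[2)] if $\length{\xi}=n-1,$ then $|V\otimes\iofo{\xi}|$ has no fixed
component and is composed with a pencil.
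\end{enumerate}
\end{thm}
\begin{pf}
Lemma \ref{dichotomy}, the finiteness of $\phiV,$ (\ref{base}) and
(\ref{span}) give
$$n-2\le\dim\bslocus{V\otimes\iofo{\xi}}\le\dim\spn{\xi}\le\length{\xi}-1,$$
which proves {\it 1)}. If $\length{\xi}=n-1,$ the base locus has dimension
$n-2,$ so there is no fixed component. The system therefore has more than one
element, and the image of its rational map is not a point. By (F4) this image
is a curve.
\end{pf}

The bound is attained in every dimension. The case $n=3$ of the following
example appears in \cite[Section 3]{BDL}.

\begin{exmp}
Let $X=\Pin{n}$ and let $V$ be generated by $x_0^2,\dots,x_n^2.$ Let $\xi$
consist of the first $n-1$ coordinate points. The elements of
$|V\otimes\iofo{\xi}|$ have equations $\alpha x_{n-1}^2+\beta x_n^2=0,$ and
each of these splits into linear factors. Thus $b=n-1.$ Here case {\it ii)}
of Lemma \ref{dichotomy} occurs, with $\Gamma=\{x_{n-1}=x_n=0\}.$
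\end{exmp}

\section{Bad zero-schemes and higher order embeddings}
\label{higher}
Linear subspaces of $\Pin{N}$ are called {\it independent} if the sum of
their affine cones in ${\mathbb C}^{N+1}$ is direct. The next Lemma is the
only place where $k$-very ampleness enters.

\begin{lem}
\label{independent}
Let $|V|$ be $k$-very ample, $k\ge 1,$ and let
$x_1,\dots,x_m,$ $y_1,\dots,y_e$ be distinct points of $X,$ with
$2m+e\le k+1.$ Then $\TT_{x_1}X,\dots,\TT_{x_m}X,$ $y_1,\dots,y_e$ are
independent.
\end{lem}
\begin{pf}
A nontrivial linear relation among the cones involves one vector from each of
them. The vector taken from $\TT_{x_i}X$ lies in the cone over a tangent line
at $x_i,$ and this line is the span of a subscheme $\eta_i\subset X$ of
length two supported at $x_i.$ The zero-scheme
$\eta_1\cup\dots\cup\eta_m\cup\{y_1,\dots,y_e\}$ then has length
$2m+e\le k+1,$ while its span has dimension less than $2m+e-1.$ This
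contradicts $k$-very ampleness.
\end{pf}

\begin{thm}
\label{kbound}
Let $|V|$ be $k$-very ample, with $n\ge 3$ and $k\ge 2.$ Then every bad
zero-scheme $\xi$ satisfies
$$\length{\xi}\ \ge\ n+k-1+(n-2)\lfloor k/2\rfloor.$$
In particular $b\ge n+k.$
\end{thm}
\begin{pf}
Let $\Lambda=\spn{\xi}$ and let $\Gamma\subseteq X\cap\Lambda$ be given by
Lemma \ref{dichotomy}. For a smooth point $x$ of $\Gamma,$ set
$T_x=\TT_x\Gamma$ in case {\it i)} and $T_x=\TT_xX$ in case {\it ii)}. Then
$T_x\subseteq\Lambda.$ In case {\it i)} this holds because
$\Gamma\subseteq\Lambda.$ In case {\it ii)} it holds because every hyperplane
containing $\Lambda$ is tangent to $X$ at $x.$ The pair
$(t,\tau)=(\dim\Gamma,\dim T_x)$ equals $(n-1,n-1)$ or $(n-2,n),$
respectively.

Write $k=2m+e,$ with $m\ge 1$ and $e\in\{0,1\}.$ As $t\ge 1,$ one can choose
a set $S$ of $m+e$ smooth points of $\Gamma,$ say $x_1,\dots,x_m$ and, if
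$e=1,$ a further point $y.$ Let $M\subseteq\Lambda$ be the span of
$T_{x_1},\dots,T_{x_m}$ and $S.$ Lemma \ref{independent} gives
$$\dim M=m(\tau+1)+e-1.$$
Since $2m+e+1=k+1,$ the Lemma still applies when any point of $X\setminus S$
is added, so no such point lies in $M.$ Hence $M\cap\Gamma=S$ is finite. By
(\ref{span}) and (F3),
$$\length{\xi}\ \ge\ \dim\Lambda+1\ \ge\ \dim M+t+1\ =\ m(\tau+1)+e+t.$$
The right hand side is $mn+e+n-1$ in case {\it i)}, and is larger by
$m-1\ge 0$ in case {\it ii)}. Finally $mn+e+n-1=n+k-1+(n-2)m.$
\end{pf}

\begin{rem}
Taking $V=H^0(X,L)$ yields all of (B). For $n\ge 4$ the inequality
$b\ge n+k-1$ holds and is always strict. For $n=3$ one has $b\ge k+3,$ so
that $b\ne k+1.$ The assertions of (B) about the two extremal cases therefore
hold because these cases are empty. In particular there is no threefold with
$b=k+1$ and $k\ge 3,$ a possibility left open at the end of
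\cite[Section 4]{BDL}. No claim is made that the bound of Theorem
\ref{kbound} is optimal.
\end{rem}

\section{Bad Linear Spaces}
\label{linear}
A {\it bad linear space} is a bad subvariety $\Pi\simeq\Pin{r}$ of $X,$ with
$r\le n-2,$ on which $L$ restricts to ${\mathcal O}_{\Pin{r}}(1).$ Since
Lemma \ref{dichotomy} applies to subschemes of any dimension, the theorem of
\cite[Section 6]{BDL} follows from it with no induction on hyperplane
sections.

\begin{cor}
Let $|V|$ be very ample. Then $\dim\spn{Z}\ge n-1$ for every bad subscheme
$Z.$ In particular $b\ge n,$ and there are no bad linear spaces.
\end{cor}
\begin{pf}
In case {\it i)} of Lemma \ref{dichotomy}, $\spn{Z}$ contains $\Gamma,$ of
dimension $n-1.$ In case {\it ii)} it contains $\TT_xX$ for $x\in\Gamma,$ of
dimension $n.$ Now (\ref{span}) gives $b\ge n.$ A bad linear space $\Pi$
would have $\dim\spn{\Pi}\le h^0({\mathcal O}_{\Pin{r}}(1))-1=r\le n-2,$
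which is a contradiction.
\end{pf}

\begin{thebibliography}{99}

\bibitem{BDS} M.C. Beltrametti, S. Di Rocco, A.J. Sommese, On higher order
embeddings of Fano threefolds by the anticanonical linear system,
arXiv:alg-geom/9711001.

\bibitem{peculiar} G.M. Besana, S. Di Rocco, A. Lanteri, Peculiar loci of
ample and spanned line bundles, Manuscripta Math. 112 (2003) 197--219.

\bibitem{BDL} G.M. Besana, S. Di Rocco, A. Lanteri, Higher order bad loci,
J. Pure Appl. Algebra 211 (2007) 414--427; arXiv:math/0702099.

\bibitem{variety} G.M. Besana, S. Di Rocco, A. Lanteri, The variety of bad
zero-schemes, J. Pure Appl. Algebra 216 (2012) 1273--1281.

\bibitem{BRS} V.G. Boltyanskii, S.S. Ryshkov, Yu.A. Shashkin, On $k$-regular
imbeddings and on applications to theory of function approximation, Uspekhi
Mat. Nauk 15 (1960), no. 6, 125--132.

\bibitem{DeF} T. de Fernex, A. Lanteri, Bad loci of free linear systems,
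Adv. Geom. 6 (2006) 93--107.

\bibitem{DH} S. Diaz, D. Harbater, Strong Bertini theorems, Trans. Amer.
Math. Soc. 324 (1991) 73--86.

\bibitem{H} R. Hartshorne, Algebraic Geometry, Graduate Texts in Mathematics
52, Springer, New York, 1977.

\bibitem{J} J.-P. Jouanolou, Th\'eor\`emes de Bertini et applications,
Progress in Mathematics 42, Birkh\"auser, Boston, 1983.

\bibitem{KA} S.L. Kleiman, A.B. Altman, Bertini theorems for hypersurface
sections containing a subscheme, Comm. Algebra 7 (1979) 775--790.

\bibitem{St} G. Stojanovic, Embeddings with multiple regularity,
arXiv:math/0506173.

\end{thebibliography}
\end{document}
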